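\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\square$\medskip}
\def\S{{\bf S}}
\def\Z{{\mathbb Z}}
\def\A{{\cal A}}
\def\N{{\cal N}}
\def\T{{\cal T}}

\begin{document}

\title{\textbf{Geometric cyclic presentations of groups and
strongly-cyclic branched coverings of $\mathbf{(g,1)}$-knots}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the irreducible closed orientable 3-manifolds having a
Heegaard diagram which induces a cyclic presentation with $n$
generators. For $n$ odd they are exactly the $n$-fold strongly-cyclic
branched coverings of $(1,1)$-knots, so the theorem of Cattabriga and
Mulazzani has a converse. For $n$ even there is one further family,
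containing the Fibonacci manifolds. No symmetry of the diagram is
assumed, and the same results hold for $g$-word cyclic presentations
and $(g,1)$-knots. As an application, we show that a knot in $\S^3$ is
a $(1,1)$-knot if and only if all its cyclic branched coverings admit
geometric cyclic presentations with one generator for each sheet.
\end{abstract}

\section{Introduction and preliminaries}

Which 3-manifolds have a Heegaard diagram inducing a cyclic
presentation of the fundamental group? Many families of examples have
been found, usually by drawing a diagram or a polyhedron with a cyclic
symmetry (see \cite{Du,HKM,HW1,Wi} and the references there). The
general question is of a different kind, since a presentation can have
symmetries which the diagram does not share.

All 3-manifolds will be connected and orientable, and all group
actions smooth. Let $n>1$ and $g\ge1$. Let $F$ be the free group on the
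letters $x_{i,j}$, where $1\le i\le g$ and $j\in\Z_n$, and let
$\theta$ be the automorphism $x_{i,j}\mapsto x_{i,j+1}$. Following
\cite{CMV}, we call
$$G_n(w_1,\ldots,w_g)=\langle x_{i,j}\mid\theta^{j}(w_i),\
1\le i\le g,\ j\in\Z_n\rangle$$
a {\it $g$-word cyclic presentation\/} of period $n$. For $g=1$ it is
an ordinary cyclic presentation with $n$ generators. If $\Pi$ is the
group presented, we put
$$G=F\rtimes_\theta\langle t\mid t^n\rangle
=\langle x_{1,1},\ldots,x_{g,1}\rangle*\langle t\mid t^n\rangle,
\qquad \widehat\Pi=\Pi\rtimes_\theta\langle t\mid t^n\rangle .$$

A {\it complete system\/} on a handlebody $H$ is a family $c$ of
disjoint simple closed curves in $\partial H$ with connected planar
complement. The Heegaard diagram $(H,c)$ defines a closed manifold
$M(H,c)$. We say that $G_n(w_1,\ldots,w_g)$ is a {\it geometric\/}
presentation of $M$ if $M\cong M(H,c)$, where $\pi_1(H)=F$ and $c$
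consists of curves $c_{i,j}$ freely homotopic in $H$ to
$\theta^j(w_i)$. This holds, in particular, when the presentation
complex is a spine of $M$.

A knot in a closed manifold is a {\it $(g,1)$-knot\/} if it meets each
handlebody of some genus $g$ Heegaard splitting in a trivial arc. An
$n$-fold cyclic covering branched over a knot is {\it
strongly-cyclic\/} if the branching index is $n$. As in \cite{CM1},
lens spaces include $\S^3$ and $\S^1\times\S^2$.

The following facts are known.
\begin{itemize}
\item[(i)] Cattabriga and Mulazzani \cite{CM1} proved that an $n$-fold
strongly-cyclic branched covering of a $(1,1)$-knot has a geometric
cyclic presentation with $n$ generators (see also \cite{Mu}).
Cristofori, Mulazzani and Vesnin \cite{CMV} extended this to
$(g,1)$-knots and $g$-word presentations.
\item[(ii)] The coverings of $(1,1)$-knots in (i) are precisely the
manifolds defined by Dunwoody's rotationally symmetric diagrams
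\cite{Du,GM,CM2}.
\item[(iii)] The presentation $G_{2m}(x_1x_2x_3^{-1})$ is geometric
for the Fibonacci manifold, the $m$-fold cyclic branched covering of
the figure-eight knot (see \cite{HKM,HW1}). Howie and Williams
\cite{HW2} pointed out that its symmetry reverses the orientation, and
classified the planar Whitehead graphs of cyclic presentations. Further
spines outside Dunwoody's scheme are given in \cite{Wi}.
\end{itemize}

In this paper we turn (i) into a characterization (Theorem \ref{main},
Section 4). For $n$ odd, an irreducible manifold has a geometric
$g$-word cyclic presentation of period $n$ if and only if it is an
$n$-fold strongly-cyclic branched covering of a $(g,1)$-knot. For $n$
even one must add the $n/2$-fold {\it antipodal\/} coverings of
$(2g,1)$-knots, defined in Section 3. Examples show that neither this
second family nor the irreducibility can be omitted. In Section 2 we
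cut a diagram into pieces which are permuted by $\theta$. In Section 3
we study the periodic maps that will arise, and obtain a weaker
conclusion for hyperbolic manifolds whose cyclic presentation need not
be geometric (Theorem \ref{hyperbolic}). In Section 5 we show that
geometric cyclic presentations of the branched coverings detect the
$(1,1)$-knots among all knots in $\S^3$ (Theorem \ref{knots}).

The idea of studying curves on a handlebody through canonical
splittings of its fundamental group comes from Otal \cite{Ot} and
Cashen \cite{Ca}; we use Johannson's topological theory. Realizing the
shift by an isometry is an idea used by Maclachlan \cite{Ma}. We use
freely the following consequences of geometrization \cite{MT,DL}: a
closed manifold with cyclic fundamental group is a lens space, and
finite group actions on a ball or on a hyperbolic manifold of finite
volume are conjugate to isometric ones.

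\section{Decomposing a Heegaard diagram}

In this section $(H,c)$ is a diagram of a manifold $M$ {\it in which
every 2-sphere separates}, inducing the presentation
$G_n(w_1,\ldots,w_g)$ of $\Pi=\pi_1(M)$. Let $\N$ be a regular
neighbourhood of $c$ in $\partial H$, and let $P$ be the closure of
$\partial H-\N$. Disjoint simple closed curves in the planar surface
$P$ bound disjoint discs in the complementary handlebody. So a
properly embedded disc or annulus in $H$ with boundary in $P$ is part
of a sphere in $M$, and therefore separates $H$.

\begin{proposition}\label{discs}
The handlebody $H$ is a boundary connected sum of handlebodies
$H_1,\ldots,H_k$ of positive genus, along discs missing $c$, such that:
\begin{itemize}
\item[(i)] the curves lying on $H_l$ form a complete system $c^l$ with
incompressible complement, and $M=M(H_1,c^1)\#\cdots\#M(H_k,c^k)$;
\item[(ii)] $\theta$ permutes the conjugacy classes of the free factors
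$F^l=\pi_1(H_l)$, compatibly with $c_{i,j}\mapsto c_{i,j+1}$;
\item[(iii)] if $\theta$ preserves the class of $F^1$, then $(H_1,c^1)$
induces a $g_1$-word cyclic presentation of period $n$, with $g_1\le g$.
\end{itemize}
\end{proposition}
\begin{proof}
A compressing disc for $P$ separates $H$ and cuts $P$ into two
connected planar surfaces. Cutting repeatedly gives (i).

Suppose that $F^l$ acts on a tree with trivial edge stabilizers, and
that each curve of $c^l$ fixes a vertex. Map the universal covering of
$H_l$ equivariantly to the tree, sending each lift of a curve to a
vertex. By the loop theorem we can arrange that the preimage of the
midpoints of the edges consists of discs missing the curves. By (i)
each disc cuts off a ball, so $F^l$ fixes a vertex. Applying this to
the Bass--Serre tree of $F^1*\cdots*F^k$, with the action twisted by
$\theta$, we see that $\theta(F^l)$ is conjugate into one of the
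factors. The factors form a malnormal family and $\theta^n=1$, so (ii)
follows.

For (iii), let $G^1$ be the normalizer of $F^1$ in $G$, so that
$G^1/F^1=G/F=\Z_n$. The normal closure $R$ of $F^2,\ldots,F^k$ in $F$
is normal in $G$. Since $F^1\to F/R$ is an isomorphism, so is
$G^1\to G/R$. This gives a retraction $r:G\to G^1$ inducing the
identity on $\Z_n$. Put $t'=r(t)$. Elements of finite order in $G$ are
conjugate to powers of $t$. Applying $r$, those of $G^1$ are conjugate
in $G^1$ to powers of $t'$. By the Kurosh subgroup theorem, $G^1$ is
therefore the free product of $\langle t'\rangle\cong\Z_n$ and a free
group, say of rank $g_1$. After multiplying its free generators by
powers of $t'$, we may suppose that they lie in $F^1$. Their
conjugates by the powers of $t'$ then form a basis of $F^1$.

As $t'\in Ft$, conjugation by $t'$ takes the class of $c_{i,j}$ to that
of $c_{i,j+1}$. For the curves of $c^1$ this also holds in $F^1$, by
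malnormality. There are $g_1n$ such curves, so they make up $g_1$ of
the $g$ families $\{c_{i,j}\}_j$.
\end{proof}

For the rest of the section suppose that $P$ is incompressible. Then
the components of $\N$ form a boundary pattern on $H$ with useful
completion, in Johannson's terminology. The next statement specializes
to this case his Classification Theorem \cite[Theorem 24.2]{Jo} (see
also \cite[Sections 2.9--2.11]{CMc}), together with Thurston's
hyperbolization of acylindrical pared manifolds (see \cite{MB}). The
family $\A$ is the frontier of the characteristic submanifold.

\begin{theorem}[Johannson, Thurston]\label{JT}
There is a finite family $\A$ of disjoint, properly embedded,
incompressible annuli in $H$, with boundaries in the interior of $P$,
with the following properties. For a piece $V$ of $H$ cut along $\A$,
let $\N_V$ be the union of the annuli of $\A$ and of $\N$ lying in
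$\partial V$. Then one of the following holds:
\begin{itemize}
\item[(a)] $V$ is a solid torus;
\item[(b)] $V$ is an $I$-bundle over a compact surface, and $\N_V$ is
the part over the boundary;
\item[(c)] $V-\N_V$ has a complete hyperbolic metric of finite volume
with totally geodesic boundary, whose cusps correspond to the annuli
of $\N_V$.
\end{itemize}
Every self homotopy equivalence of the pair $(H,\N)$ is homotopic, as
a map of pairs, to a map $f$ with $f^{-1}(\A)=\A$ which permutes the
annuli and the pieces. It restricts to a homotopy equivalence
$(V,\N_V)\to(f(V),\N_{f(V)})$ on each piece, and to a homeomorphism on
each piece of type (c).
\end{theorem}

Since $H$ is aspherical, $\theta$ is induced by a homotopy equivalence
of $(H,\N)$ taking the annulus around $c_{i,j}$ to the one around
$c_{i,j+1}$. We fix such a map $f$, deformed as in Theorem \ref{JT}.

\begin{proposition}\label{annuli}
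Let $A\subset H$ be a properly embedded incompressible annulus with
$\partial A\subset P$ and core $\gamma$. The two sides of $A$ can be
named $H^+$ and $H^-$ so that, if $c^\pm$ are the curves of $c$ on
$H^\pm$, then $c^+$ is a complete system on $H^+$ and $c^-\cup\gamma$
is a complete system on $H^-$. Moreover,
$$M=M(H^+,c^+)\#M(H^-,c^-\cup\gamma).$$
\end{proposition}
\begin{proof}
Both sides are irreducible with free fundamental group, so they are
handlebodies. The two curves of $\partial A$ cut $P$ into three planar
surfaces $P_1,P_2,P_3$, with $P_2$ between the other two. Let $H^-$ be
the side containing $P_2$; then $P_1$ and $P_3$ lie on $H^+$. The
complements of the two systems are homeomorphic to the interiors of
$P_1\cup A\cup P_3$ and of $P_2$, which are connected and planar. Now
cut $M$ along the sphere containing $A$. Cap off each side with a
ball, regarded as a 2-handle attached along $A$. This gives the two
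stated manifolds.
\end{proof}

We call $H^+$ the {\it full\/} side of $A$. It is the side whose genus
equals the number of curves of $c$ lying on it, so $f$ preserves this
notion.

The graph dual to $\A$ is a tree, and every annulus of $\A$ is
null-homotopic in $M$. By the Seifert--Van Kampen theorem, $\Pi$ is the
free product of the groups
$$\Pi_V=\pi_1(V)/\langle\!\langle\hbox{cores of }\N_V\rangle\!\rangle ,$$
and $f$ induces isomorphisms $\Pi_V\to\Pi_{f(V)}$. We call $V$ {\it
central\/} if it is the only piece with $\Pi_V\ne1$. A central piece is
invariant under $f$. The components of the closure of $H-V$ will be
called its {\it branches}.

\begin{corollary}\label{central}
Let $V$ be central. Let $\delta$ consist of the curves of $c$ on $V$
and the cores of the annuli along which full branches are attached.
Then $\delta$ is a complete system on $V$ and $M\cong M(V,\delta)$,
compatibly with the maps from $\pi_1(V)$ to the fundamental groups.
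The branches have trivial image in $\Pi$, and $f$ permutes the curves
of $\delta$ in at most $g$ orbits.
\end{corollary}
\begin{proof}
Remove the branches one at a time, using Proposition \ref{annuli}. The
fundamental group of each summand removed is a free product of trivial
groups $\Pi_{V'}$, so the summand is $\S^3$. Every full branch carries
at least one curve of $c$. Hence an invariant subset of $c$ maps
equivariantly onto $\delta$, and $c$ has only $g$ orbits.
\end{proof}

\section{Periodic maps and branched coverings}

The {\it singular set\/} of an action is the set of points with
non-trivial stabilizer. A {\it reflection\/} is a periodic map whose
fixed set has a 2-dimensional component. A faithful orthogonal action
of $\Z_n$ on a ball, without reflections, is generated either by a
rotation or, for $n$ even, by a rotatory reflection
$(z,s)\mapsto(\zeta z,-s)$, where $\zeta\in\mathbb C$ has order $n$.
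Its singular set is a diameter, except for the antipodal map, where it
is the centre.

A handlebody with a $\Z_n$-action is {\it standard\/} if it is obtained
from such a ball by attaching freely permuted 1-handles. A closed
manifold is {\it $(g,n)$-symmetric\/} if it has a $\Z_n$-action and a
Heegaard splitting of genus $gn$ into two invariant standard
handlebodies. Stabilizing along a free orbit shows that it is then
$(g+1,n)$-symmetric.

\begin{proposition}\label{standard}
Let $\Z_n$ act faithfully and without reflections on a handlebody $U$.
If the singular set $S$ is an arc or a point, then $U$ is standard.
\end{proposition}
\begin{proof}
By the equivariant loop theorem \cite{MY}, an invariant family of
disjoint discs cuts $U$ into balls. If the stabilizer of a disc
exchanges its sides, replace each disc in its orbit by two parallel
copies. Now a disc with non-trivial stabilizer is rotated by it and
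meets $S$ transversally in one point, while the other discs miss $S$.
Each ball meets $S$ in a diameter, in a point, or not at all. So the
balls meeting $S$, glued along the discs meeting $S$, form a chain,
whose union is an invariant ball $B_0$.

The remaining balls and discs are freely permuted, by Brouwer's fixed
point theorem. Thus $\Z_n$ acts freely on their dual graph, except at
the vertex $B_0$. The preimage of a maximal tree of the quotient graph
is an invariant maximal tree. Gluing along it gives an invariant ball,
and $U$ is obtained from this ball by adding freely permuted 1-handles.
\end{proof}

Let $K\subset N$ be a $(2g,1)$-knot. Suppose that $N$ has an
orientation-reversing involution $\iota$, with exactly two fixed
points, which preserves $K$ and each handlebody of a
$(2g,1)$-decomposition. An $m$-fold strongly-cyclic branched covering
of $K$ to which $\iota$ lifts will be called {\it antipodal}. For
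$m=1$ this means $N$ itself. When $N=\S^3$, the knot is strongly
negative amphichiral and the lifting condition is automatic.

\begin{proposition}\label{dictionary}
A closed manifold $M$ is $(g,n)$-symmetric if and only if it is an
$n$-fold strongly-cyclic branched covering of a $(g,1)$-knot, or $n$
is even and it is an $n/2$-fold antipodal covering of a $(2g,1)$-knot
$K\subset N$. In both cases $M$ has a geometric $g$-word cyclic
presentation of period $n$. In the second case, if $g=1$, then
$N=L\#(-L)$ for a lens space $L$.
\end{proposition}
\begin{proof}
A genus $g$ handlebody with a trivial arc is a ball with a diameter,
with $g$ handles attached. Hence the orientation-preserving
$(g,n)$-symmetric splittings are exactly the lifts of
$(g,1)$-decompositions to $n$-fold strongly-cyclic coverings.

Suppose that a generator $h$ of a $(g,n)$-symmetric action reverses
the orientation, and write $n=2m$. If $m>1$, the previous remark
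applies to $h^2$ and gives a $(2g,1)$-knot in $N=M/\langle h^2\rangle$.
The odd powers of $h$ fix only the centres of the two balls, so $h$
induces the required involution. If $m=1$, take a diameter in each
ball, missing the handles. Move one of them by an equivariant isotopy
of its handlebody until the endpoints agree, and let $K$ be their
union.

Conversely, consider an $m$-fold antipodal covering. The lifts of
$\iota$ and of the identity form a group of order $2m$. It fixes the
point over a fixed point of $\iota$, and near that point it is
generated by $(z,s)\mapsto(e^{\pi i/m}z,-s)$, so it is cyclic. It
contains no reflections, since $\iota$ has isolated fixed points. The
two lifted handlebodies have genus $2gm$, and they are standard by
Proposition \ref{standard}.

The presentation is obtained as in \cite{CM1,CMV}. Join the cores of
the handles of the first handlebody radially to the centre of its
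ball. This gives a freely permuted basis of its fundamental group. The
meridians of the handles of the second handlebody form a freely
permuted complete system.

Finally let $g=1$. The Heegaard surface $\Sigma$ of $N$ has genus two,
and $\Sigma/\iota$ is the connected sum of three projective planes.
The meridian systems of the two handlebodies project to two two-sided
non-separating curves. Up to isotopy, $\Sigma/\iota$ contains a unique
one-sided curve $\mu$ with orientable complement, and every two-sided
non-separating curve can be isotoped off $\mu$ (see \cite{GAM}). The
preimage of $\mu$ therefore bounds a disc in both handlebodies, and it
cuts $\Sigma$ into two punctured tori exchanged by $\iota$. So
$N=L\#(-L)$.
\end{proof}

The next result shows that a cyclic presentation controls the fixed
sets. We use Smith's inequality \cite[Chapter III]{Br}: if $\Z_\ell$,
with $\ell$ prime, acts on a finite CW pair, then the total mod $\ell$
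Betti number of the pair of fixed sets is at most that of the pair.

\begin{proposition}\label{smith}
Let $M$ be a closed manifold in which every sphere separates, with
$\pi_1(M)=\Pi=G_n(w_1,\ldots,w_g)$. Suppose that the action of $\Pi$
on the universal covering $\widetilde M$ extends to $\widehat\Pi$, and
that $t$ has a fixed point. For a prime $\ell$ dividing $n$, let
$M^\ell$ be the fixed set in $M$ of $\Z_\ell\subset\Z_n=\widehat\Pi/\Pi$.
\begin{itemize}
\item[(i)] $M^\ell$ is a pair of points, a circle, a 2-sphere, or $M$.
\item[(ii)] If $M$ is hyperbolic, then $M^\ell\ne M$.
\item[(iii)] If $\Z_n$ acts faithfully and without reflections, then
its singular set is a circle or a pair of points. If it also preserves
the orientation, the singular set is a pointwise fixed circle.
\end{itemize}
\end{proposition}
\begin{proof}
(i) The group $\Z_n$ acts on the presentation complex $X$, freely away
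from the vertex. Send the vertex to the image $y\in M$ of a fixed point
of $t$. Extending over one cell in each orbit, we get an equivariant
map $X\to M$ inducing the identity on $\Pi$. We regard it as an
inclusion, by passing to the mapping cylinder.

Since all spheres separate, the Hurewicz map $\pi_2(M)\to H_2(M)$ is
zero. By Hopf's theorem, $H_2(M)\cong H_2(\Pi)$ and $H_2(X)\to H_2(M)$
is onto. So $H_i(M,X)=0$ for $i\le2$. The pair is 3-dimensional, hence
its homology is free, concentrated in degree 3, and of rank
$\chi(X)-\chi(M)=1$. By Smith's inequality, the total mod $\ell$ Betti
number of the non-empty closed manifold $M^\ell$ is at most two. It is
not a single point, because $\chi(M^\ell)\equiv\chi(M)=0$ mod $\ell$.
For $\ell$ odd it has no 2-dimensional components. This proves (i).

(ii) Suppose that $M^\ell=M$. Then $t^{n/\ell}$ acts trivially on
$\widetilde M$, so it centralizes $\Pi$. By \cite{Ag} there is a
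covering $M'\to M$, of finite degree $d$, whose first mod $\ell$ Betti
number $b$ is positive. On the corresponding covering $X'$ of $X$, the
element $t^{n/\ell}$ fixes exactly the $d$ vertices, while it acts
trivially on $M'$. As above, $(M',X')$ has total Betti number
$\chi(X')=d$. The pair of fixed sets has total Betti number
$(d-1)+2b+1>d$, a contradiction.

(iii) Let $h$ be the map induced by $t$. The singular set is the union
of the sets $M^\ell$. If $h$ is a rotation near $y$, then by (i) each
$M^\ell$ is the fixed circle of $h$ through $y$. Otherwise $n=2m$ and
$h$ is a rotatory reflection near $y$. If $m=1$, then $M^2$ is a pair
of points. If $m>1$, let $C$ be the fixed circle of $h^2$ through $y$,
so that $M^\ell=C$ whenever $\ell$ divides $m$. The map $h$ reverses
$C$ and so has two fixed points on it. When $m$ is odd, $y$ is isolated
in $M^2$, and these two points make up $M^2$. So the singular set
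is $C$.
\end{proof}

\begin{theorem}\label{hyperbolic}
Let $M$ be a closed hyperbolic manifold with
$\pi_1(M)\cong G_n(w_1,\ldots,w_g)$, the presentation not necessarily
being geometric. Then $\theta$ is induced by an isometry of order
exactly $n$. If this isometry preserves the orientation, in particular
if $n$ is odd, then $M$ is an $n$-fold strongly-cyclic branched
covering of a knot in a manifold $N$ whose fundamental group is
generated by $g$ elements. For $g=1$, $N$ is a lens space.
\end{theorem}
\begin{proof}
By Mostow rigidity $\widehat\Pi$ acts isometrically on hyperbolic
space, and $t$ has a fixed point because it has finite order. By
Proposition \ref{smith}(ii) the action of $\Z_n$ on $M$ is faithful,
and in the orientation-preserving case part (iii) gives the covering.
By \cite{Ar}, $\pi_1(N)$ is the quotient of $\widehat\Pi$ by the
subgroup generated by the elements with fixed points. So it is a
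quotient of $\widehat\Pi/\langle\!\langle t\rangle\!\rangle$.
\end{proof}

\section{Manifolds with geometric cyclic presentations}

We first treat the essential case.

\begin{proposition}\label{key}
In the setting of Section 2, suppose that $P$ is incompressible and
that there is a central piece $V$ of type (c). If $M$ is irreducible,
or if $n$ is odd, then $M$ is $(g,n)$-symmetric.
\end{proposition}
\begin{proof}
{\it Step 1: an action of $G$ on a tree.} The group $F$ acts, with
cyclic edge stabilizers, on the tree $\T$ dual to the lift of $\A$ to
the universal covering of $H$. Let $v$ be a vertex over $V$, with
stabilizer $F_V=\pi_1(V)$. This group is not cyclic, so it fixes no
other vertex. A suitable lift of $f$ induces an automorphism $z$ of
$\T$ such that $zuz^{-1}$ acts as $\theta(u)$, for all $u\in F$. Then
$z^n$ commutes with $F$, so it fixes every vertex over $V$. Let $\T_0$
be the convex hull of these vertices. It is invariant under $z$, and
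$z^n$ fixes it pointwise. Hence $G$ acts on $\T_0$, with $t$ acting
as $z$.

Let $G_V$ be the stabilizer of $v$. Since $f$ preserves $V$, we have
$G_V/F_V=\Z_n$. In $G$, a free product of cyclic groups, the
centralizer of a non-trivial element is cyclic. So $G_V$ acts
faithfully on $F_V$ by conjugation. It follows that $f|_V$ has order
exactly $n$ in ${\rm Out}(F_V)$, and that $G_V$ is the preimage in
${\rm Aut}(F_V)$ of the cyclic group which it generates.

{\it Step 2: an action of $\Z_n$ on $M$.} Apply Mostow--Prasad rigidity
to the double of $V-\N_V$. It shows that $f|_V$ is homotopic to an
isometry $h$, which permutes the cusps as $f$ does. This isometry has
order $n$, and the group of lifts of its powers to the universal
covering of $V$ is $G_V$. We regard $h$ as a periodic map of
$(V,\N_V)$, acting on the annuli by Euclidean isometries and permuting
their cores.

By Corollary \ref{central}, $M$ is obtained from $V$ by attaching
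2-handles along $\delta$ and one 3-handle $B$. Extend $h$ over the
2-handles $D^2\times I$ by products of isometries, and then over $B$
orthogonally. The group of lifts of the powers of $h$ to
$\widetilde M$ is $G_V/\ker(F_V\to\Pi)$. As $F_V\to\Pi$ is onto, the
inclusion $G_V\subset G$ identifies this group with $\widehat\Pi$.

{\it Step 3: $t$ has a fixed point in $\widetilde M$.} We may replace
$t$ by a conjugate under $F$. Being of finite order, $t$ fixes a point
of $\T_0$. If this point is a vertex over $V$, we may assume that
$t\in G_V$. Then $t$ has a fixed point in the universal covering of
$V-\N_V$, which is a convex subset of hyperbolic space, and hence in
$\widetilde M$.

Otherwise the point lies in a component $C$ of the complement in $\T$
of the vertices over $V$. We may assume that an edge $e$ of $C$ ends at
$v$. The stabilizer $F_C$ of $C$ in $F$ is the fundamental group of a
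branch. The branch is attached to $V$ along one annulus, so $F_C$ is
transitive on the edges of $C$ ending at vertices over $V$. These edges
lie in $\T_0$, and $t$ permutes them. Thus $s=ut$ fixes $e$ and $v$,
for some $u\in F_C$. Since branches have trivial image in $\Pi$, the
elements $s$ and $t$ have the same image in $\widehat\Pi$.

Now $s\in G_V$ normalizes the stabilizer of $e$ in $F_V$, which is a
cusp subgroup. So $s$ preserves a lift of the core $\gamma$ of the
corresponding annulus. Hence $t$ preserves a component of the preimage
of $\gamma$ in $\widetilde M$. If $\gamma\in\delta$, this circle is the
attaching curve of a unique lifted 2-handle. If $\gamma\notin\delta$,
it lies on the boundary of a unique lift of $B$. In both cases $t$
preserves a ball, and so has a fixed point.

{\it Step 4: the singular set.} Proposition \ref{smith} now applies,
and the action of $\Z_n$ is faithful. It contains no reflection. This
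is clear for $n$ odd. If $M$ is irreducible, a reflection would fix a
sphere and exchange its two sides, one of which is a ball. This would
give $M=\S^3$, whereas $\Pi=\Pi_V\ne1$. So the singular set $S$ is a
circle or a pair of points, and $S\cap B$ is accordingly a diameter or
the centre of $B$.

{\it Step 5: the splitting.} Let $Q\ne1$ be the stabilizer of a
2-handle $D^2\times I$. It acts faithfully on $D^2$, since there are no
reflections in $M$. So it acts on $D^2$ either by rotations, or as a
group of order two fixing a diameter. Let $\Theta\subset D^2$ be the
orbit of a radius in the first case, and the fixed diameter in the
second. Then $\Theta$ cuts $D^2$ into $|Q|$ freely permuted sectors.

Let $U$ be the union of $V$ with the sets $\nu(\Theta)\times I$, where
$\nu(\Theta)$ is a thin regular neighbourhood, chosen equivariantly in
all the 2-handles with non-trivial stabilizer. Then $U$ is an invariant
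handlebody. The closure $U'$ of its complement is the union of $B$, the
2-handles with trivial stabilizer, and the thickened sectors. These are
attached to $B$ as freely permuted 1-handles, with one orbit for each
orbit of $\delta$. So $U'$ is standard of genus $g'n$, where $g'\le g$
by Corollary \ref{central}. Since $S\cap U'=S\cap B$, the set $S\cap U$
is an arc or a point. By Proposition \ref{standard}, $U$ is standard
too. Thus $M$ is $(g',n)$-symmetric, and hence $(g,n)$-symmetric.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be an irreducible closed orientable 3-manifold, and let $n>1$
and $g\ge1$. Then $M$ has a geometric $g$-word cyclic presentation of
period $n$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $M$ is an $n$-fold strongly-cyclic branched covering of a
$(g,1)$-knot;
\item[(ii)] $n$ is even and $M$ is an $n/2$-fold antipodal covering of
a $(2g,1)$-knot.
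\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{dictionary}, it suffices to show that a manifold
$M$ with such a presentation is $(g,n)$-symmetric. This is clear for
$\S^3$, which covers the trivial knot. So suppose that $\Pi\ne1$. Since
$M$ is irreducible, $\Pi$ is freely indecomposable.

In Proposition \ref{discs} exactly one summand, say $M(H_1,c^1)$, has
non-trivial fundamental group. By part (ii) of that proposition,
$\theta$ preserves the class of $F^1$. By part (iii) we may replace
$(H,c)$ by $(H_1,c^1)$ and $g$ by $g_1\le g$. So we may assume that $P$
is incompressible. As $\Pi$ is the free product of the groups $\Pi_V$,
there is a central piece $V$. If it is of type (c), Proposition
\ref{key} applies.

If $V$ is of type (a), then $\Pi$ is finite cyclic, and $\theta$ acts
on it as $\pm1$, because $f$ acts in this way on $\pi_1(V)=\Z$. If $V$
is of type (b), then $\Pi$ is the group of a closed surface. Since
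$\Pi$ is finite or of cohomological dimension three, $\Pi=\Z_2$. In
both cases $M$ is a lens space $L(p,q)$ with $p>1$, and $\theta$ acts
on $H_1(M)=\Z_p$ as $\pm1$.

We claim that $\gcd(p,n)=1$. The presentation gives an exact sequence
of $\Z[\Z_n]$-modules
$$0\to\Z[\Z_n]^g\to\Z[\Z_n]^g\to\Z_p\to0,$$
in which the first map is injective because its cokernel is finite.
Hence the Tate cohomology group $\widehat H^0(Q;\Z_p)$ vanishes for
every subgroup $Q$ of $\Z_n$. Suppose that $Q$ has prime order $\ell$
dividing $p$. If $Q$ acts trivially, this group is $\Z_p/\ell\Z_p$.
Otherwise $\ell=2$, $Q$ acts as $-1$, and the group is the 2-torsion
subgroup of $\Z_p$. Neither is zero, which proves the claim.

Write $L(p,q)$ as the quotient of $\S^3\subset\mathbb C^2$ by
$(z_1,z_2)\mapsto(\xi z_1,\xi^qz_2)$, where $\xi=e^{2\pi i/p}$. Since
$\gcd(p,n)=1$, the map $(z_1,z_2)\mapsto(z_1,e^{2\pi i/n}z_2)$ generates
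an action of $\Z_n$ on $L(p,q)$ which fixes the core $z_2=0$ and is
free elsewhere. The quotient is a lens space, and the branching set is
the core of one of its Heegaard solid tori, which is a $(1,1)$-knot.
So $M$ is $(1,n)$-symmetric, and hence $(g,n)$-symmetric.
\end{proof}

\begin{corollary}\label{dunwoody}
Let $n$ be odd or $n=2$. An irreducible closed orientable 3-manifold
has a geometric cyclic presentation with $n$ generators if and only if
it is an $n$-fold strongly-cyclic branched covering of a $(1,1)$-knot.
In particular, it is then a Dunwoody manifold.
\end{corollary}
\begin{proof}
For $n=2$ and $g=1$, case (ii) gives $M=L\#(-L)$, which is irreducible
only if it is $\S^3$. The last assertion follows from \cite{CM2}.
\end{proof}

\noindent{\bf Examples:}
\begin{itemize}
\item[(i)] Irreducibility cannot be omitted. The presentation
$G_3(x_1^5)$ is geometric for $M=L(5,1)\#L(5,1)\#L(5,2)$. An
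orientation-preserving map $\rho$ of order three permutes the conjugacy
classes of the three free factors of $\pi_1(M)$, and preserves the
linking form. As 2 is not a square mod 5, it preserves each class, and
so acts trivially on $H_1(M)=\Z_5^3$. By transfer,
$H_1(M/\rho;\Z_5)=\Z_5^3$, so $M/\rho$ is not a lens space.
\item[(ii)] The one prime manifold not covered by Theorem \ref{main},
namely $\S^1\times\S^2$, has a geometric cyclic presentation for every
$n$. Let $D$ be a sphere with $n$ holes, with
$\pi_1(D)=\langle y_1,\ldots,y_n\mid y_1\cdots y_n\rangle$. Attach to
$D\times I$ a 1-handle joining $D\times\{0\}$ to $D\times\{1\}$. Then
$\partial D\times\{1/2\}$ is a complete system. If $x_1$ is the
generator given by the handle and $x_{j+1}=y_j^{-1}x_j$, the induced
presentation is $G_n(x_1x_2^{-1})\cong\Z$.
\end{itemize}

\section{Cyclic branched coverings of knots in $\mathbf{S^3}$}

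Let $C_n(K)$ be the $n$-fold cyclic branched covering of a knot
$K\subset\S^3$. To recover $K$ from Theorem \ref{main} we need a
uniqueness statement. It is a variant of results of Kojima \cite{Ko}
and of Boileau and Paoluzzi \cite{BP}, and is proved by their methods.
The difference is that the second quotient is not assumed to be $\S^3$.

\begin{proposition}\label{unique}
Let $K$ be a non-trivial prime knot and let $n$ be a sufficiently large
prime. Then $M=C_n(K)$ is irreducible and has infinite fundamental
group. If $\rho$ is a periodic map of $M$ of order $n$ whose fixed set
is a circle, then $\langle\rho\rangle$ is conjugate to the group of
covering transformations.
\end{proposition}
\begin{proof}
For the irreducibility see \cite[Lemma 1]{Pa}. Let $\tau$ generate the
covering group and let $\widetilde K$ be its fixed circle. Let
$E_0,\ldots,E_r$ be the pieces of the torus decomposition of the
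exterior of $K$, with $E_0$ adjacent to $K$. Each of them is
hyperbolic, a torus knot exterior, a cable space or a composing space
\cite{JS}. Since $K$ is prime, $E_0$ is not a composing space.

For $k>0$, the boundary torus of $E_k$ facing $K$ bounds a knot
exterior containing $E_k$. Let $\omega_k$ be the linking number of its
meridian with $K$. If $\omega_k=0$, this exterior lifts to $n$ disjoint
copies. If $\omega_k\ne0$ and $n$ is large, then $E_k$ and that torus
have connected preimages. If in addition $E_k$ is Seifert fibred, its
regular fibre is not the longitude, and so has non-zero linking number
with $K$. For large $n$, therefore, $\tau$ acts on the preimage of
$E_k$ as a translation along the fibres.

Let $Y$ be the preimage of the union of $E_0$ with the neighbourhood of
$K$. Suppose that $E_0$ is hyperbolic. By Thurston's Dehn filling
theorem \cite{Th}, for large $n$ the orbifold $Y/\tau$ is hyperbolic,
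its volume tends to that of $E_0$, and $\widetilde K$ is the unique
shortest closed geodesic of $Y$. Suppose instead that $E_0$ is Seifert
fibred. Then $Y$ fibres over a disc with two cone points or a sphere
with three. Their orders are distinct, one of them is $n$, and $\tau$
is a translation along the fibres. In both cases $\pi_1(M)$ is
infinite, and $Y$ is a piece of the torus decomposition of $M$, the
others being the components of the preimages of $E_1,\ldots,E_r$. For
large $n$, $Y$ is not homeomorphic to any $E_k$.

By \cite{MS} we may assume that $\rho$ preserves the torus
decomposition. By \cite{MS,DL}, on an invariant piece it is conjugate
to an isometry or to a fibre-preserving map. If the piece has boundary,
the conjugating map can be taken isotopic to the identity. At most
$r+1<n$ pieces are homeomorphic to $Y$, so $\rho(Y)=Y$.

If $Y$ is hyperbolic, its isometries preserve $\widetilde K$. The
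rotations about $\widetilde K$ form a cyclic normal subgroup of
${\rm Isom}^+(Y)$, so $\langle\tau\rangle$ is normal too. The quotient
acts faithfully on $Y/\tau$. Its order is bounded independently of $n$,
because the volumes of hyperbolic 3-orbifolds have a positive lower
bound. So $\rho|_Y\in\langle\tau\rangle$ for large $n$. If $Y$ is
Seifert fibred, $\rho$ has odd order and fixes the cone points, so it
acts trivially on the base. It is then conjugate to a translation along
the fibres. In both cases, after conjugating and taking a power, we
have $\rho=\tau$ on $Y$.

We now work outwards. Suppose that $\rho=\tau$ on a connected invariant
union of pieces containing $Y$, and let $T$ be one of its boundary
tori. If $T$ is not invariant, both maps cyclically permute the $n$
submanifolds cut off by the orbit of $T$. They are conjugate there, by
the map equal to $\tau^j\rho^{-j}$ on the $j$-th submanifold.

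If $T$ is invariant, so is the next piece $Z$. Choose a homeomorphism
$\kappa$ of $Z$, isotopic to the identity, such that
$\rho'=\kappa\rho\kappa^{-1}$ is isometric or fibre-preserving. On $T$
the maps $\rho'$ and $\tau$ are conjugate by a map isotopic to the
identity. So they have the same translation vector in
$H_1(T;\mathbb Q/\Z)$. If $Z$ is hyperbolic, they agree on a cusp and
hence on $Z$. If $Z$ is Seifert fibred, this vector is parallel to the
fibre. Then $\rho'$ acts trivially on a boundary circle of the base,
and hence on the whole base. After a fibrewise isotopy of $\kappa$, we
again have $\rho'=\tau$.

Now $\kappa|_T$ commutes with $\tau$ and is isotopic to the identity.
Passing to the torus $T/\tau$, we see that it is equivariantly isotopic
to the identity. So we can adjust $\kappa$ in a collar to be the
identity on $T$. We extend it across the other boundary tori of $Z$ by
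means of its isotopy to the identity. This completes the inductive
step.
\end{proof}

\begin{theorem}\label{knots}
Let $K$ be a knot in $\S^3$, and suppose that $g=1$ or that $K$ is
prime. The following are equivalent:
\begin{itemize}
\item[(i)] $K$ is a $(g,1)$-knot;
\item[(ii)] for every $n>1$, $C_n(K)$ has a geometric $g$-word cyclic
presentation of period $n$;
\item[(iii)] $C_n(K)$ has such a presentation for infinitely many
primes $n$.
\end{itemize}
\end{theorem}
\begin{proof}
That (i) implies (ii) is the result of \cite{CM1,CMV}, and (ii) implies
(iii). Assume (iii), with $K$ non-trivial. If $K$ is prime, choose a
large prime $n$ for which the presentation exists. By Theorem
\ref{main}, $C_n(K)$ is an $n$-fold strongly-cyclic branched covering
of a $(g,1)$-knot. By Proposition \ref{unique}, this knot is equivalent
to $K$.

It remains to exclude $K=K_1\#\cdots\#K_k$, with $k>1$ prime factors,
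when $g=1$. Choose a prime $n>k$ as in (iii), large enough for
Proposition \ref{unique} to apply to each $K_i$. Then $M=C_n(K)$ is the
connected sum of the manifolds $C_n(K_i)$. So all its spheres separate,
and it has no lens space summand other than $\S^3$. The factors in
Proposition \ref{discs} are permuted transitively. If there were more
than one, there would be $n$ of them, each of genus one, and $M$ would
be a sum of lens spaces. Hence $P$ is incompressible.

At most $k$ pieces have $\Pi_V\ne1$. Since $\theta^n=1$ and $n>k$ is
prime, $f$ preserves each of them. If there were two, $f$ would
preserve an annulus between them, together with its two sides. All the
curves of $c$ would then lie on the full side. By Proposition
\ref{annuli} the other side would be a solid torus, giving a lens space
summand different from $\S^3$. So there is a central piece. It is of
type (c), since $\Pi$ is a non-trivial free product. By Propositions
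\ref{key} and \ref{dictionary}, $M$ is an $n$-fold strongly-cyclic
branched covering of a $(1,1)$-knot $K'\subset N$.

By the equivariant sphere theorem \cite{MSY}, an invariant family of
spheres decomposes $M$ into the summands $C_n(K_i)$ and copies of
$\S^3$. Each $C_n(K_i)$ is invariant, because $k<n$. Every invariant
sphere meets the fixed circle twice, so the action on each invariant
summand has a circle as its fixed set. The quotient of $C_n(K_i)$ is
$(\S^3,K_i)$, by Proposition \ref{unique}. The copies of $\S^3$
contribute only trivial summands. Hence $N=\S^3$ and $K'$ is composite.
But the group of a $(1,1)$-knot has two generators \cite{CM1}, and
two-generator knots are prime \cite{No}.
\end{proof}

For instance, Morimoto, Sakuma and Yokota \cite{MoSY} found knots of
tunnel number one which are not $(1,1)$-knots. For such a knot $K$ and
all large primes $n$, the manifold $C_n(K)$ has no geometric cyclic
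presentation with $n$ generators.

\medskip

\textit{Remark.} Case (ii) of Theorem \ref{main} cannot be omitted. Let
$K$ be the figure-eight knot, so that $G_{2m}(x_1x_2x_3^{-1})$ is
geometric for $C_m(K)$. The bound on the index of $\langle\tau\rangle$
in the proof of Proposition \ref{unique} holds for all large $m$, prime
or not. Suppose that $C_m(K)$ is a $2m$-fold strongly-cyclic branched
covering of some knot, with covering group generated by an isometry
$\rho$. For large $m$ a non-trivial power of $\rho$ lies in
$\langle\tau\rangle$, so $\rho$ fixes $\widetilde K$ pointwise. It then
induces a non-trivial periodic map of $\S^3$ fixing $K$ pointwise,
contrary to the solution of the Smith conjecture \cite{MB}.

\medskip

We have not classified the composite manifolds with geometric cyclic
presentations. We also do not know whether the knot in Theorem
\ref{hyperbolic} is always a $(1,1)$-knot when $g=1$. If it is, the word
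``geometric'' can be removed from Corollary \ref{dunwoody} for
hyperbolic manifolds and odd $n$.

\begin{thebibliography}{MoSY}
\small

\bibitem[Ag]{Ag} I. Agol, The virtual Haken conjecture, {\it Doc.
Math.} 18 (2013), 1045--1087.

\bibitem[Ar]{Ar} M. A. Armstrong, The fundamental group of the orbit
space of a discontinuous group, {\it Proc. Cambridge Philos. Soc.} 64
(1968), 299--301.

\bibitem[BP]{BP} M. Boileau and L. Paoluzzi, On cyclic branched
coverings of prime knots, {\it J. Topol.} 1 (2008), 557--583.

\bibitem[Br]{Br} G. E. Bredon, {\it Introduction to compact
transformation groups}, Academic Press, 1972.

\bibitem[CMc]{CMc} R. D. Canary and D. McCullough, Homotopy
equivalences of 3-manifolds and deformation theory of Kleinian groups,
{\it Mem. Amer. Math. Soc.} 172 (2004), no. 812.

\bibitem[Ca]{Ca} C. H. Cashen, Splitting line patterns in free groups,
{\it Algebr. Geom. Topol.} 16 (2016), 621--673.

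\bibitem[CM1]{CM1} A. Cattabriga and M. Mulazzani, Strongly-cyclic
branched coverings of $(1,1)$-knots and cyclic presentations of groups,
{\it Math. Proc. Cambridge Philos. Soc.} 135 (2003), 137--146;
arXiv:math/0110042.

\bibitem[CM2]{CM2} A. Cattabriga and M. Mulazzani, All strongly-cyclic
branched coverings of $(1,1)$-knots are Dunwoody manifolds, {\it J.
London Math. Soc.} 70 (2004), 512--528.

\bibitem[CMV]{CMV} P. Cristofori, M. Mulazzani and A. Vesnin,
Strongly-cyclic branched coverings of knots via $(g,1)$-decompositions,
{\it Acta Math. Hungar.} 116 (2007), 163--176; arXiv:math/0402393.

\bibitem[DL]{DL} J. Dinkelbach and B. Leeb, Equivariant Ricci flow with
surgery and applications to finite group actions on geometric
3-manifolds, {\it Geom. Topol.} 13 (2009), 1129--1173.

\bibitem[Du]{Du} M. J. Dunwoody, Cyclic presentations and 3-manifolds,
in {\it Groups--Korea '94}, de Gruyter, 1995, 47--55.

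\bibitem[GAM]{GAM} F. Gonz\'alez-Acu\~na and J. M.
M\'arquez-Bobadilla, On the homeotopy group of the non orientable
surface of genus three, {\it Rev. Colombiana Mat.} 40 (2006), 75--79.

\bibitem[GM]{GM} L. Grasselli and M. Mulazzani, Genus one 1-bridge
knots and Dunwoody manifolds, {\it Forum Math.} 13 (2001), 379--397.

\bibitem[HKM]{HKM} H. Helling, A. C. Kim and J. L. Mennicke, A
geometric study of Fibonacci groups, {\it J. Lie Theory} 8 (1998),
1--23.

\bibitem[HW1]{HW1} J. Howie and G. Williams, Fibonacci type
presentations and 3-manifolds, {\it Topology Appl.} 215 (2017), 24--34.

\bibitem[HW2]{HW2} J. Howie and G. Williams, Planar Whitehead graphs
with cyclic symmetry arising from the study of Dunwoody manifolds,
{\it Discrete Math.} 343 (2020); arXiv:1905.13588.

\bibitem[JS]{JS} W. Jaco and P. B. Shalen, Seifert fibered spaces in
3-manifolds, {\it Mem. Amer. Math. Soc.} 21 (1979), no. 220.

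\bibitem[Jo]{Jo} K. Johannson, {\it Homotopy equivalences of
3-manifolds with boundaries}, Lecture Notes in Math. 761, Springer,
1979.

\bibitem[Ko]{Ko} S. Kojima, Determining knots by branched covers, in
{\it Low-dimensional topology and Kleinian groups}, London Math. Soc.
Lecture Note Ser. 112, 1986, 193--207.

\bibitem[Ma]{Ma} C. Maclachlan, Generalisations of Fibonacci numbers,
groups and manifolds, in {\it Combinatorial and geometric group
theory}, London Math. Soc. Lecture Note Ser. 204, 1995, 233--238.

\bibitem[MS]{MS} W. H. Meeks and P. Scott, Finite group actions on
3-manifolds, {\it Invent. Math.} 86 (1986), 287--346.

\bibitem[MSY]{MSY} W. H. Meeks, L. Simon and S.-T. Yau, Embedded
minimal surfaces, exotic spheres, and manifolds with positive Ricci
curvature, {\it Ann. of Math.} 116 (1982), 621--659.

\bibitem[MY]{MY} W. H. Meeks and S.-T. Yau, The equivariant Dehn's
lemma and loop theorem, {\it Comment. Math. Helv.} 56 (1981), 225--239.

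\bibitem[MB]{MB} J. W. Morgan and H. Bass (eds.), {\it The Smith
conjecture}, Academic Press, 1984.

\bibitem[MT]{MT} J. Morgan and G. Tian, {\it Ricci flow and the
Poincar\'e conjecture}, Clay Math. Monogr. 3, 2007.

\bibitem[MoSY]{MoSY} K. Morimoto, M. Sakuma and Y. Yokota, Examples of
tunnel number one knots which have the property `$1+1=3$', {\it Math.
Proc. Cambridge Philos. Soc.} 119 (1996), 113--118.

\bibitem[Mu]{Mu} M. Mulazzani, Cyclic presentations of groups and
cyclic branched coverings of $(1,1)$-knots, arXiv:math/0109135.

\bibitem[No]{No} F. H. Norwood, Every two-generator knot is prime,
{\it Proc. Amer. Math. Soc.} 86 (1982), 143--147.

\bibitem[Ot]{Ot} J.-P. Otal, Certaines relations d'\'equivalence sur
l'ensemble des bouts d'un groupe libre, {\it J. London Math. Soc.} 46
(1992), 123--139.

\bibitem[Pa]{Pa} L. Paoluzzi, Characterising knots by their branched
coverings, arXiv:2601.02148.

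\bibitem[Th]{Th} W. P. Thurston, {\it The geometry and topology of
three-manifolds}, Princeton lecture notes, 1978--1980.

\bibitem[Wi]{Wi} G. Williams, 3-manifold spine cyclic presentations
with seldom seen Whitehead graphs, {\it Canad. Math. Bull.} (2025);
arXiv:2408.17125.

\end{thebibliography}

\end{document}
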